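\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{example}[definition]{Example}
\newenvironment{proof}{\noindent\textbf{Proof.~}}{\hfill$\square$\medskip}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the existence of extreme $M\times N$ PPT states of rank $M+N-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extreme points of the set of bipartite states with positive partial transpose (PPT). Chen and Djokovi\'c proved that for all $M,N>2$ there is an extreme state of rank $M+N-2$ with local ranks $M$ and $N$, as conjectured by Leinaas, Myrheim and Sollid. We give a proof that takes less than a page and uses only Gram matrices. It shows that the cross-hatch states have the required ranks, and that each of them is the only PPT state supported on its range. Thus strongly extreme examples exist for all $M,N>2$. We also shorten the proofs of the two accompanying nonexistence theorems, for rank $N+1$ when $M,N>3$ and for rank $MN-1$.
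\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bC^M\otimes\bC^N$ be the Hilbert space of a bipartite system, with orthonormal basis $\ket{i,j}$, $0\le i<M$, $0\le j<N$. By a \emph{state} we mean a nonzero positive semidefinite operator $\rho$ on this space, with no condition on the trace. Its range is written $\cR(\rho)$ and its reduced operators $\rho_A,\rho_B$. The partial transpose is given by
\begin{equation}\label{eq:pt}
\bra{i,j}\rho^\Gamma\ket{k,l}=\bra{k,j}\rho\ket{i,l},
\end{equation}
and $\rho$ is \emph{PPT} if $\rho^\Gamma\ge0$. A \emph{pure product state} has the form $\proj{x,y}$. Sums of these are \emph{separable}, and all other states are \emph{entangled}. We adopt the following terminology from Chen and Djokovi\'c \cite{cd}.

\begin{definition}
A PPT state $\rho$ is \emph{extreme} if it is not a sum of two non-proportional PPT states. It is \emph{strongly extreme} if every PPT state $\sigma$ with $\cR(\sigma)\subseteq\cR(\rho)$ is proportional to $\rho$. We call $\rho$ an \emph{$M\times N$ state} if $\rank\rho_A=M$ and $\rank\rho_B=N$. The set of extreme $M\times N$ states of rank $r$ is denoted by $\cE_r^{M,N}$.
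\end{definition}

The range of a sum of states contains the range of each summand, so strongly extreme states are extreme. Numerical experiments led Leinaas, Myrheim and Sollid \cite{lms} to predict the lowest rank of an extreme $M\times N$ state.

\begin{conjecture}\label{conj:lms}
$(M,N>2)$

(i) $\cE_{M+N-2}^{M,N}$ is nonempty.

(ii) $\cE_r^{M,N}$ is empty whenever $1<r<M+N-2$.
\end{conjecture}

Part (i) was proved in \cite[Sec.~VI]{cd}, and our main purpose is to give a simpler proof of that theorem. The original proof is the only one we know that covers all $M,N$. It enlarges a $3\times4$ example to a $3\times N$ family and then to an $M\times N$ family. For $M=3$, extremality comes from a structure theory of PPT states of rank $N+1$. For $M>3$, it comes from solving, column by column, the linear system in the extremality criterion of Leinaas, Myrheim and Ovrum \cite{lmo}. The case $M=N=3$ and the local ranks are treated separately.

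We use a different family, whose rank, local ranks and PPT property can be read off from the definition. A PPT state supported on the range of one of its members is described by two lists of vectors. The PPT condition makes the lists orthogonal to each other, and it makes the inner products within each list invariant under a shift of the indices. The shift carries the last vector of either list into the other list, and this determines all the inner products up to a common factor. The argument is the same for all $M,N>2$, relies on no earlier theorem, and yields strong extremality (Theorem~\ref{thm:main}). In \cite{cd}, strongly extreme examples were obtained when $\min(M,N)=3$.

The states themselves are known. Up to signs, the $3\times3$ member is due to Hildebrand, Mancini and Severini \cite{hms}, and it was named the \emph{cross-hatch} state in \cite{ls}. Lockhart, G\"uhne and Severini \cite{lgs} observed that the pattern extends to grids of every size and gives PPT states with no product vector in their range. Grid states with our choice of signs appear in \cite{gwkb,kg}, and Krebs and Gachechiladze \cite{kg} checked that the $3\times3$ cross-hatch state is extreme. Shift invariance also occurs in the work of Qian and Zhang \cite{qz}, who obtain extreme PPT states of several qubits from multilevel Toeplitz matrices. To our knowledge, extremality of the cross-hatch states of arbitrary size has not been noticed before.

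The paper is arranged as follows. Sec.~\ref{sec:prelim} collects the background. The main theorem is proved in Sec.~\ref{sec:main}. The next two sections, which are independent of it, simplify the proofs of two further results of \cite{cd}: $\cE_{N+1}^{M,N}=\emptyset$ for $M,N>3$ (Sec.~\ref{sec:N+1}) and $\cE_{MN-1}^{M,N}=\emptyset$ (Sec.~\ref{sec:MN-1}). Sec.~\ref{sec:open} lists questions that our arguments leave open.

\section{Preliminaries}\label{sec:prelim}

Of the material in this section, the main theorem needs only Eq.~\eqref{eq:gram}.

\subsection{Mathematics}

Inner products are antilinear in the first argument, and $^*$ denotes complex conjugation. Any state can be factored as $\sigma=C^\dag C$, and then $\ker C=\ker\sigma$. We call $v_{ij}=C\ket{i,j}$ the \emph{Gram vectors} of $\sigma$. By Eq.~\eqref{eq:pt},
\begin{equation}\label{eq:gram}
\bra{i,j}\sigma\ket{k,l}=\ip{v_{ij}}{v_{kl}},\qquad
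\bra{i,j}\sigma^\Gamma\ket{k,l}=\ip{v_{kj}}{v_{il}}.
\end{equation}

The following standard fact is the projective dimension theorem \cite[Theorem I.7.2]{har}, applied to the Segre variety and a linear subspace.

\begin{proposition}\label{prop:zero}
$(p,q\ge1)$ If $r\le p+q-2$, then every bilinear map $\bC^p\times\bC^q\to\bC^r$ vanishes at some pair of nonzero vectors.
\end{proposition}

\subsection{Quantum information}

Since $\bra{x,y}\rho^\Gamma\ket{x,y}=\bra{x^*,y}\rho\ket{x^*,y}$, every PPT state satisfies
\begin{equation}\label{eq:conj}
\ket{x,y}\in\ker\rho^\Gamma\iff\ket{x^*,y}\in\ker\rho,
\end{equation}
as noted in \cite{kckl}. At the end of Sec.~\ref{sec:N+1} we also use two classical results, from \cite{hstt} and \cite{hlvc} respectively.

\begin{proposition}\label{prop:low}
The rank of a PPT state is at least as large as each of its local ranks. If it equals one of them, the state is separable.
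\end{proposition}

\section{$M\times N$ PPT states of rank $M+N-2$}\label{sec:main}

Put $m=M-1$ and $n=N-1$, and regard the basis vectors $\ket{i,j}$ as the cells of an $M\times N$ grid. A cell is \emph{interior} if $0<i<m$ and $0<j<n$. Otherwise it is a \emph{boundary} cell.

\begin{example}\label{ex:hatch}
$(M,N>2)$ {\rm The cross-hatch state $\rho$ is the sum of the operators $\proj{\psi}$, where $\ket{\psi}$ runs through the $m+n$ vectors
\begin{equation}\label{eq:psi}
\ket{0,j-1}+\ket{m,j}\quad(1\le j\le n),\qquad
\ket{i,0}+\ket{i-1,n}\quad(1\le i\le m).
\end{equation}
Exchanging the two row indices in each of them gives the vectors
\begin{equation}\label{eq:phi}
\ket{m,j-1}+\ket{0,j}\quad(1\le j\le n),\qquad
\ket{i-1,0}+\ket{i,n}\quad(1\le i\le m).
\end{equation}
Each boundary cell occurs exactly once in \eqref{eq:psi} and exactly once in \eqref{eq:phi}. Partial transposition keeps the diagonal of $\rho$ and exchanges the row indices in the off-diagonal terms. Hence $\rho^\Gamma$ is the corresponding sum over the vectors \eqref{eq:phi}. It follows that $\rho/2$ and $\rho^\Gamma/2$ are orthogonal projectors of rank $m+n$.

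The two cells of each vector \eqref{eq:psi} lie in different rows and different columns, so $\rho_A=\diag(N,2,\ldots,2,N)$ and $\rho_B=\diag(M,2,\ldots,2,M)$. Thus $\rho$ is an $M\times N$ PPT state of rank $M+N-2$. \hfill$\square$}
\end{example}

\begin{theorem}\label{thm:main}
$(M,N>2)$ The state $\rho$ of Example~\ref{ex:hatch} is strongly extreme. In particular, $\cE_{M+N-2}^{M,N}\ne\emptyset$.
\end{theorem}

\begin{proof}
Let $\sigma$ be a PPT state with $\cR(\sigma)\subseteq\cR(\rho)$, that is, $\ker\rho\subseteq\ker\sigma$. We have
\[
\tr\big(\sigma^\Gamma(2I-\rho^\Gamma)\big)=\tr\big(\sigma(2I-\rho)\big)=0.
\]
The two factors on the left are positive semidefinite, so their product is zero. Hence also $\ker\rho^\Gamma\subseteq\ker\sigma^\Gamma$.

Therefore $\sigma$ and $\sigma^\Gamma$ annihilate the interior cells. Moreover, $\sigma$ annihilates the difference of any two cells paired in \eqref{eq:psi}, and $\sigma^\Gamma$ does the same for \eqref{eq:phi}. In particular, the Gram vectors of $\sigma$ form an array
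\begin{equation}\label{eq:array}
[v_{ij}]=\begin{bmatrix}
a_1&a_2&\cdots&a_n&b_1\\
b_1&0&\cdots&0&b_2\\
\vdots&\vdots&&\vdots&\vdots\\
b_{m-1}&0&\cdots&0&b_m\\
b_m&a_1&\cdots&a_{n-1}&a_n
\end{bmatrix}.
\end{equation}
Set $a_{n+1}=b_1$ and $b_{m+1}=a_n$, so that $v_{0j}=a_{j+1}$ along the whole top row and $v_{in}=b_{i+1}$ along the whole last column.

For an interior cell $\ket{k,l}$, Eq.~\eqref{eq:gram} turns $\sigma^\Gamma\ket{k,l}=0$ into the statement that every vector in row $k$ is orthogonal to every vector in column $l$. Thus $b_k,b_{k+1}$ are orthogonal to $a_l,a_{l+1}$. As $m,n\ge2$, this covers all pairs:
\begin{equation}\label{eq:orth}
a_j\perp b_i\qquad(1\le j\le n,\ 1\le i\le m).
\end{equation}

Next apply $\bra{0,j}$ to $\sigma^\Gamma\ket{m,l-1}=\sigma^\Gamma\ket{0,l}$, and apply $\bra{i,n}$ to $\sigma^\Gamma\ket{k-1,0}=\sigma^\Gamma\ket{k,n}$. By Eq.~\eqref{eq:gram},
\begin{equation}\label{eq:shift}
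\ip{a_j}{a_l}=\ip{a_{j+1}}{a_{l+1}}\quad(1\le j,l\le n),\qquad
\ip{b_k}{b_i}=\ip{b_{k+1}}{b_{i+1}}\quad(1\le k,i\le m).
\end{equation}
Iterate each identity until one of the two vectors becomes $a_{n+1}=b_1$ or $b_{m+1}=a_n$, respectively. In view of \eqref{eq:orth}, we obtain
\[
\ip{a_j}{a_l}=\delta_{jl}\|b_1\|^2,\qquad
\ip{b_k}{b_i}=\delta_{ki}\|a_n\|^2.
\]
So $a_1,\ldots,a_n,b_1,\ldots,b_m$ are pairwise orthogonal and all have length $\|b_1\|$. By \eqref{eq:array}, this says that $\sigma=\|b_1\|^2\rho$.
\end{proof}

The passage from vanishing diagonal entries to the orthogonality \eqref{eq:orth} is a standard device, also used in \cite{cd}. It is the shift \eqref{eq:shift} that replaces the long elimination carried out there.

\section{$M\times N$ PPT states of rank $N+1$}\label{sec:N+1}

We turn to the main result of \cite[Sec.~V]{cd}. The choice of $x_0$ below, the block forms and the bound on the codimension of $V$ are taken from the proof given there. The use of a trace to prove normality goes back to \cite{kckl,hlvc}. What we add is to factor $\rho^\Gamma$ alongside $\rho$ and to count the negative eigenvalues of a commutator. This replaces the entrywise reductions of \cite{cd}, and it makes the separate study of states with a product vector in their range unnecessary.

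\begin{proposition}\label{prop:split}
$(M,N>3)$ Every $M\times N$ PPT state $\rho$ of rank $N+1$ is the sum of a pure product state and a PPT state of rank $N$.
\end{proposition}

\begin{proof}
Write $\rho=[C_i^\dag C_j]$ and $\rho^\Gamma=[D_i^\dag D_j]$ as $M\times M$ block matrices, with $C_i$ of size $(N+1)\times N$ and $D_i$ of size $MN\times N$. For $x\in\bC^M$ put $C(x)=\sum x_iC_i$ and $D(x)=\sum x_i^*D_i$. Since $C_i^\dag C_j=D_j^\dag D_i$,
\begin{equation}\label{eq:CD}
C(x)^\dag C(x')=D(x')^\dag D(x).
\end{equation}
In particular $\|C(x)y\|=\|D(x)y\|$ for all $y$. As the local ranks are full, $C(x)\ne0$ for $x\ne0$, and the $C(x)$ have no common nonzero null vector.

It suffices to find unit vectors $z,z'$, a vector $b$ and a linear form $\lambda(x)=\sum\lambda_ix_i$ such that
\begin{equation}\label{eq:goal}
C(x)^\dag z=\lambda(x)^*b,\qquad D(x)^\dag z'=\lambda(x)b\qquad\text{for all }x.
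\end{equation}
Indeed, put $\pi=[\lambda_i^*\lambda_j\,bb^\dag]$. Then $\rho-\pi=[C_i^\dag(I-zz^\dag)C_j]$ is a state of rank $N$, its partial transpose is $[D_i^\dag(I-z'z'^\dag)D_j]\ge0$, and $\pi$ is a pure product state.

By Proposition~\ref{prop:zero}, some $C(x_0)$ with $x_0\ne0$ has positive nullity $w$. Choose $x_0$ with the least such $w$, and note that $w<N$. We may multiply all $C_i$ and $D_i$ on the right by one invertible matrix, and each of the two families on the left by a unitary matrix. In this way we arrange that both $C(x_0)$ and $D(x_0)$ have the form $I_{N-w}\oplus0$. Eq.~\eqref{eq:CD} for the pair $(x_0,x)$ then gives
\begin{equation}\label{eq:blocks}
C(x)=\begin{bmatrix}H(x)&0\\G(x)&F(x)\end{bmatrix},\qquad
D(x)=\begin{bmatrix}H(x)^\dag&0\\G'(x)&F'(x)\end{bmatrix},
\end{equation}
where $H(x)$ is square of order $N-w$ and $F(x)$ has size $(w+1)\times w$.

For large $t$, the nullity of $C(x+tx_0)$ equals that of $F(x)$. By the choice of $w$, each $F(x)$ is therefore zero or injective. The subspace $V=\{x:F(x)=0\}$ is proper, because the $C(x)$ have no common nonzero null vector. Proposition~\ref{prop:zero}, applied to $(x,u)\mapsto F(x)u$ with $x$ in a complement of $V$, shows that $V$ has codimension at most two. It also shows that, if the codimension is two, the ranges of the $F(x)$ span $\bC^{w+1}$.

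\emph{Codimension one.} Let $V=\ker\lambda$ and $\lambda(x_1)=1$. Choose $y\in\ker C(x_0)$ so that $z=C(x_1)y$ is a unit vector. Then $z'=D(x_1)y$ is a unit vector too. Both $C(x)y$ and $D(x)y$ vanish for $x\in V$, so $C(x)y=\lambda(x)z$ and $D(x)y=\lambda(x)^*z'$ for all $x$. Apply Eq.~\eqref{eq:CD} for the pairs $(x,x_1)$ and $(x_1,x)$ to $y$. The result is \eqref{eq:goal}, with $b=C(x_1)^\dag z=D(x_1)^\dag z'$.

\emph{Codimension two.} As $M>3$, there is an $x_1\in V$ which is not a multiple of $x_0$. Compare blocks in Eq.~\eqref{eq:CD} for the pair $(x,x_1)$. The lower right block, at $x=x_1$, gives $F'(x_1)=0$. The lower left block then gives $F(x)^\dag G(x_1)=0$ for all $x$, so $G(x_1)=0$. The upper left block now reads
\[
H(x)^\dag H(x_1)=H(x_1)H(x)^\dag+G'(x_1)^\dag G'(x).
\]
Taking the trace at $x=x_1$ gives $G'(x_1)=0$. Thus $H(x_1)$ commutes with every $H(x)^\dag$, and in particular it is normal. It is not a scalar matrix $cI$, since otherwise $C(x_1-cx_0)=0$. One of its eigenspaces and the orthogonal complement therefore give a nontrivial orthogonal splitting $H(x)=H_1(x)\oplus H_2(x)$, the same for all $x$.

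Consider the Hermitian matrix
\[
\Delta(x)=H(x)^\dag H(x)-H(x)H(x)^\dag=\Delta_1(x)\oplus\Delta_2(x).
\]
For $x\notin V$ the range of $F(x)$ is a hyperplane. So the vectors $y\in\bC^{N-w}$ for which $G(x)y+F(x)u=0$ has a solution $u$ form a subspace of codimension at most one. On this subspace,
\[
\|H(x)y\|=\|C(x)(y\oplus u)\|=\|D(x)(y\oplus u)\|\ge\|H(x)^\dag y\|.
\]
Hence $\Delta(x)$ has at most one negative eigenvalue, counted with multiplicity. Both $\Delta_1(x)$ and $\Delta_2(x)$ are traceless, so one of them is zero.

The functions $\tr\Delta_1(x)^2$ and $\tr\Delta_2(x)^2$ are polynomials in the real and imaginary parts of $x$, and their product vanishes on a dense set. So one of them, say the first, vanishes identically. Then every $H_1(x)$ is normal, and by polarization $H_1(x)^\dag$ commutes with $H_1(x')$ for all $x,x'$. A normal matrix is a polynomial in its adjoint, so the $H_1(x)$ commute with one another. A common unit eigenvector $e$ satisfies $H(x)e=\lambda(x)e$ and $H(x)^\dag e=\lambda(x)^*e$ for a linear form $\lambda$. By \eqref{eq:blocks}, the equations \eqref{eq:goal} hold when each of $z,z',b$ is $e$ padded with zeros.
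\end{proof}

\begin{theorem}\label{thm:N+1}
$(M,N>3)$ The set $\cE_{N+1}^{M,N}$ is empty. Moreover, every entangled $M\times N$ PPT state $\rho$ of rank $N+1$ can be written as $\rho=\pi+\tau$, where $\pi$ is a pure product state, $\tau$ is a PPT state and $\cR(\rho_B)=\cR(\pi_B)\oplus\cR(\tau_B)$.
\end{theorem}

\begin{proof}
The first assertion is immediate from Proposition~\ref{prop:split}. For the second, take the decomposition $\rho=\pi+\tau$ given there. As $\rho$ is entangled, so is $\tau$, and Proposition~\ref{prop:low} gives $\rank\tau_B<\rank\tau=N$. The subspace $\cR(\tau_B)$ and the line $\cR(\pi_B)$ span $\bC^N$, so their sum is direct.
\end{proof}

Together with Proposition~\ref{prop:low}, this recovers part (ii) of Conjecture~\ref{conj:lms} for $\min(M,N)\le4$.

\section{PPT states of rank $MN-1$}\label{sec:MN-1}

The proof of the next theorem in \cite[Sec.~IV]{cd} passes through B\'ezout's theorem and the theory of two-qutrit PPT states of rank four. We keep two of its ingredients, the dimension count of \cite{lmo} and a lower bound on the rank of $\rho^\Gamma$. Counting the equations more carefully removes the need for the rest.

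\begin{theorem}
$(M,N>1)$ No PPT state of rank $MN-1$ is extreme.
\end{theorem}

\begin{proof}
Let $\ket{\kappa}$ span the kernel of such a state $\rho$, and let $s=\rank\rho^\Gamma$. The Hermitian operators $K$ with $\cR(K)\subseteq\cR(\rho^\Gamma)$ form a real vector space of dimension $s^2$. Let $d$ be the dimension of the subspace defined by $K^\Gamma\ket{\kappa}=0$. For $K$ in this subspace and small $\varepsilon>0$, both $\rho\pm\varepsilon K^\Gamma$ are PPT states. So it is enough to show that $d\ge2$.

Suppose first that $s\ge M+N-1$. Since $\bra{\kappa}K^\Gamma\ket{\kappa}$ is real, the condition $K^\Gamma\ket{\kappa}=0$ amounts to at most $2MN-1$ real equations. Hence
\[
d\ge(M+N-1)^2-(2MN-1)=(M-1)^2+(N-1)^2\ge2.
\]

Now let $s\le M+N-2$. By Proposition~\ref{prop:zero} and Eq.~\eqref{eq:conj}, $\ket{\kappa}$ is a product vector. After a local unitary transformation we may take $\ket{\kappa}=\ket{0,0}$. By Eq.~\eqref{eq:conj}, the product vectors in $\ker\rho^\Gamma$ are then exactly the multiples of $\ket{0,0}$.

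Let $u_{ij}$ be the Gram vectors of $\rho^\Gamma$. Each of the families $(u_{0j})_{j>0}$ and $(u_{i0})_{i>0}$ is linearly independent, since a dependence would give another product vector in $\ker\rho^\Gamma$. The two families are orthogonal, because $\ip{u_{0j}}{u_{i0}}=\bra{i,j}\rho\ket{0,0}=0$. Thus $s=M+N-2$. Finally, $K\ket{0,0}=0$, so the entry $\bra{i,j}K^\Gamma\ket{0,0}=\bra{0,j}K\ket{i,0}$ vanishes automatically if $i=0$ or $j=0$. Hence
\[
d\ge(M+N-2)^2-2(M-1)(N-1)=(M-1)^2+(N-1)^2\ge2
\]
in this case too.
\end{proof}

\section{Some open problems}\label{sec:open}

For rank $N+k$, the count in Sec.~\ref{sec:N+1} allows $k$ negative eigenvalues. When $k>1$, two diagonal blocks no longer force one block to be normal, and so we do not settle the following question from \cite{lms,cd}.

\textbf{Problem 1}. \emph{Does part (ii) of Conjecture~\ref{conj:lms} hold for $M,N\ge5$?}

Chen and Djokovi\'c conjectured that all members of $\cE_{M+N-2}^{M,N}$ are strongly extreme, and proved this for those with finitely many product vectors in the kernel. Unless $M=N=3$, the interior cells span infinitely many product vectors, so Theorem~\ref{thm:main} verifies the conjecture for a family outside that class. Its first step, however, needs $\rho$ and $\rho^\Gamma$ to be multiples of projectors.

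\textbf{Problem 2}. \emph{Let $M,N>2$ and $\rho\in\cE_{M+N-2}^{M,N}$. If $\sigma$ is a PPT state with $\cR(\sigma)\subseteq\cR(\rho)$, must $\cR(\sigma^\Gamma)\subseteq\cR(\rho^\Gamma)$?}

\end{document}
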